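# Dimensional reduction of a Bose–Fermi mixture to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the time-dependent 3D mean-field equations of a tightly confined Bose–Fermi mixture to one and two dimensions with a controlled error. The polarized, BCS and unitarity regimes are treated together. The only small parameter is the ratio $\varepsilon$ of the transverse and longitudinal length scales, so the cross-section may be far from Gaussian, or demixed. We derive a reduced Lagrangian that contains the exact transverse energy, a gradient matrix and an inertia matrix for each species. We prove that it reproduces the 3D densities with error $O(\varepsilon^4)$, and that a hierarchy of linear equations lowers the error to any power of $\varepsilon$. The estimate holds for prepared initial states and flows of finite amplitude, as long as the flow is smooth, both longitudinal densities stay away from zero, the cross-section is stable, and the relative velocity is below a Landau velocity. For any interspecies repulsion, two-species ground states of the cross-section are stable at almost all chemical potentials. The same error bound applies to the correlation and synchronization coefficients.

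## 1. Introduction

Mixtures of a Bose–Einstein condensate and a degenerate Fermi gas are often held in strongly anisotropic traps. Experiments have made both species superfluid [1], set them in relative motion, and measured a critical velocity of the counterflow [2], which has also been studied theoretically [3]. Such motion calls for reliable one- and two-dimensional (1D and 2D) equations.

Díaz, Laroze and Malomed [4,5] obtained equations of this kind from Gaussian transverse profiles of variable width, extending the method of Ref. [6]. They tested the accuracy numerically and found that it deteriorates for repulsive mixtures. The later reduction of Ref. [7] uses a more general bulk equation of state, with a frozen Gaussian profile.

More is known for a single condensate. The Gaussian can be replaced by the local transverse equilibrium, which gives the adiabatic equations of Ref. [8]. Transverse flow has been included within a Gaussian ansatz [9], and for linear phonons in the Thomas–Fermi limit [10]. The rigorous reductions of Refs. [11,12] require the interaction energy to be small compared with the transverse level spacing. For two coupled 1D Schrödinger equations without confinement, the hydrodynamic limit was proved for analytic data in Ref. [13].

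Here we give a reduction of the dynamics of the mixture that needs no trial profile, allows interactions that deform the cross-section strongly, and has a proved error of arbitrarily high order in $\varepsilon$. In the same ordering, the Gaussian equations are inexact at order $\varepsilon^0$, and the adiabatic equations at order $\varepsilon^2$.

Our reduced system is a two-fluid analogue of the Green–Naghdi equations for shallow water [14]. The proof follows the strategy of Chiron and Rousset for one unconfined condensate [15], which combines a high-order WKB solution with an energy estimate. Three further difficulties arise. The species have different velocities, the interaction energy is neither convex nor smooth, and the zero modes of the transverse problem move with the flow. For the last of these we use a correction modelled on Kato's adiabatic transport [16].

Section 2 derives the reduced equations. Section 3 proves the error bound and compares the result with the earlier reductions. Section 4 gives the conclusions and limitations. All results are analytical.

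## 2. The asymptotic reduction

We start from the 3D equations of motion of Ref. [4], where the fermionic regime is fixed by constants $\lambda_1$, $\lambda_2=\lambda_1^2$, $\xi$ and $C_F$. Put $\psi_1=\Psi_B$ and $\psi_2=\Psi_F/\sqrt{\lambda_1}$, and set $\hbar$, $m_B$ and the transverse frequency of the bosons equal to 1.

Let $d=1$ for a cigar and $d=2$ for a disc. The transverse coordinate is $y\in\mathbb R^{3-d}$. The variables $x\in\mathbb R^d$ and $t$ are the longitudinal coordinate and the time, both multiplied by $\varepsilon$. The equations become

$$
i\varepsilon\partial_t\psi_j=\Big[-\frac{\varepsilon^2\Delta}{2m_j}+V_j(x,t)+h_j+G_j(|\psi_1|^2,|\psi_2|^2)\Big]\psi_j,\qquad j=1,2, \tag{1}
$$

$$
h_j=-\frac{\Delta_y}{2m_j}+\frac{m_j\omega_j^2|y|^2}{2},\qquad
G(\rho)=\frac{g_{11}}2\rho_1^2+g_{12}\rho_1\rho_2+\frac{g_{22}}2\rho_2^2+\frac35\kappa\rho_2^{5/3}.
$$

Subscripts on $G$ denote derivatives. The parameters are $m_1=1$, $m_2=\lambda_1m_F$, $g_{11}=g_B>0$, $g_{12}=\lambda_1g_{BF}$, $g_{22}=\lambda_1^2g_F\ge0$ and $\kappa=\lambda_1^{5/3}\xi C_F/2m_F$. The longitudinal potential $V_2$ includes a factor $\lambda_1$.

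The operators $\nabla$ and $\Delta$ act on $x$. We write $(\cdot,\cdot)$ for the $L^2$ product in $y$ and $\Sigma$ for the form domain of $h_j$. Products of two-component functions are taken componentwise.

### 2.1. The transverse state

A *transverse state* is a pair of positive functions $a_j\in\Sigma$ with

$$
[h_j+G_j(a^2)]a_j=\mu_ja_j,\qquad n_j=(a_j,a_j). \tag{2}
$$

Its linearization is given by

$$
L_j^-=h_j+G_j(a^2)-\mu_j,\qquad (L^+p)_j=L_j^-p_j+2\sum_\alpha a_jG_{j\alpha}(a^2)a_\alpha p_\alpha .
$$

Both operators have discrete spectrum, and their difference is bounded. Since $a_j>0$, the operator $L_j^-$ is nonnegative, its kernel is spanned by $a_j$, and it has a gap $\gamma_j>0$. We call the state *stable* if the lowest eigenvalue $\gamma_+$ of $L^+$ is positive.

By the implicit function theorem, a stable state lies on a branch of stable states parametrized by $\mu$. The matrix $\partial n_j/\partial\mu_\alpha=2(a_j,[(L^+)^{-1}]_{j\alpha}a_\alpha)$ is positive definite. We can therefore use $n=(n_1,n_2)$ as the parameter, and we write $\partial_\alpha=\partial/\partial n_\alpha$. The transverse energy

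$$
e(n)=\sum_j(a_j,h_ja_j)+\int G(a^2)\,dy
$$

satisfies $\partial_je=\mu_j$. Its Hessian $e''=(e_{j\alpha})$ is positive definite, and differentiation of (2) gives

$$
(L^+\partial_\alpha a)_j=e_{j\alpha}a_j. \tag{3}
$$

**Proposition.**

(a) A transverse state is stable if $g_{12}^2<g_{11}\big(g_{22}+\frac23\kappa a_2^{-2/3}\big)$ everywhere. This covers either sign of $g_{12}$.

(b) Let $g_{12}\ge0$ be arbitrary. For almost every $\mu\in\mathbb R^2$, every minimizer of the grand potential $\Omega_\mu[a]=\sum_j(a_j,(h_j-\mu_j)a_j)+\int G(a^2)\,dy$ that contains both species is stable.

(c) If $\gamma_+<0$, the corresponding uniform state at rest, with $V=0$, has linear perturbations that grow as $e^{\lambda t/\varepsilon}$ with $\lambda>0$.

*Proof.* (a) The matrix $G_{j\alpha}$ is pointwise positive definite, and $L^-\ge0$.

(b) The pressure $P(\mu)=-\min\Omega_\mu$ is finite and convex. By Alexandrov's theorem, it has a second-order Taylor expansion at almost every $\mu$. Fix such a $\mu$ and a minimizer with $a_j>0$. Then $L^+\ge0$.

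Suppose $L^+p=0$ with $p\ne0$. Replacing $p$ by $(|p_1|,-|p_2|)$ does not increase $(p,L^+p)$, so we may assume that $p$ has these signs. The vector $b$ with $b_j=2(a_j,p_j)$ is then nonzero. For any fixed $\Lambda$, the trial state $a+\Lambda\tau p$ gives

$$
P(\mu+\tau b)\ge P(\mu)+\tau\, b\cdot n+\Lambda\tau^2|b|^2+o(\tau^2)
$$

for both signs of $\tau$. Since $\Lambda$ is arbitrary, this contradicts the Taylor expansion.

(c) Put $L^\pm_k=L^\pm+\mathrm{diag}(k^2/2m_j)$. Perturbations $p+iq$ proportional to $\cos(k\cdot x/\varepsilon)$ obey $\varepsilon^2\partial_t^2p=-L_k^-L_k^+p$. For small $k\ne0$ we have $L_k^->0$, while $L_k^+$ has a negative direction. The quotient $(p,L_k^+p)/(p,(L_k^-)^{-1}p)$ is bounded below, and by compactness it attains a minimum $-\lambda^2<0$. The minimizer satisfies $L_k^-L_k^+p=-\lambda^2p$. ∎

Part (b) requires no convexity of $G$, so it applies to demixed cross-sections. Part (c) shows why stability has to be assumed.

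The expansion below involves division by $a_j$, so we need control of the tails. Call a smooth function of $(y,n)$ *tempered* if it and each of its derivatives are bounded by a polynomial in $|y|$, locally uniformly in $n$.

**Lemma.** On a stable branch, $\ell_j=-\ln a_j$ is tempered, and $c|y|^2-C\le\ell_j\le C(1+|y|^2)$. If $f$ is tempered, the equation $L^+(ar)=af$ has a unique tempered solution $r$. The same holds for $L_j^-(a_j\chi)=a_jf$ with $\int a_j^2\chi\,dy=0$, provided $\int a_j^2f\,dy=0$.

*Proof.* By elliptic regularity, $a_j$ is smooth and bounded. Dropping the index, we have $\Delta_ya=Wa$ with $W=m^2\omega^2|y|^2+O(1)$. Comparison with Gaussians gives the two bounds on $\ell$. Harnack's inequality and the gradient estimate on balls of radius $(1+|y|)^{-1}$ give $|\nabla_y\ell|\le C(1+|y|)$. Interior estimates for $\Delta_y\ell=|\nabla_y\ell|^2-W$ then bound all $y$-derivatives polynomially.

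Both linear equations are uniquely solvable in the operator domain, and their solutions $ar$ and $a_j\chi$ are therefore bounded. Move the terms containing $g_{j\alpha}$ in $L^+-L^-$ to the right-hand side. Each component of either equation then has the form

$$
(-\Delta_y+W+W_0)(ar)=a\tilde f,
$$

where $W_0\ge0$ comes from the Fermi pressure and $|\tilde f|\le C(1+|y|^2)^k$ for some $k\ge1$. Add a constant to $\ell$ so that $\ell\ge k$. Then

$$
(-\Delta_y+W)(a\ell^k)=a\big[k\ell^{k-1}(W+|\nabla_y\ell|^2)-k(k-1)\ell^{k-2}|\nabla_y\ell|^2\big]\ge kWa\ell^{k-1}.
$$

The maximum principle outside a large ball gives $|r|\le C\ell^k$. Interior estimates again bound the $y$-derivatives.

It remains to differentiate in the parameter. The bounds above are locally uniform in $\mu$. They apply to $r=-\partial\ell/\partial\mu_\alpha$, which solves the first equation with $f_j=\delta_{j\alpha}$. The coefficients of $a^{-1}L^\pm a$ are built from $\nabla_y\ell$ and decaying exponentials of $\ell$. A difference quotient of a solution obeys the same equation, with a source made of difference quotients of $f$ and of these coefficients. Hence, if $\ell$ and $f$ have $k$ continuous $\mu$-derivatives with polynomial bounds, so does the solution. Applying this to $\partial\ell/\partial\mu_\alpha$ completes an induction on $k$. ∎

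### 2.2. The one- and two-dimensional systems

For $\psi_j=\sqrt{\rho_j}\,e^{iS_j/\varepsilon}$, Eq. (1) reads

$$
\partial_t\rho_j+\frac{\nabla\cdot(\rho_j\nabla S_j)}{m_j}+\frac{\nabla_y\cdot(\rho_j\nabla_yS_j)}{\varepsilon^2m_j}=0, \tag{4}
$$

$$
\partial_tS_j+\frac{|\nabla S_j|^2+\varepsilon^{-2}|\nabla_yS_j|^2}{2m_j}+V_j+\frac{(h_j-\varepsilon^2\Delta/2m_j)\sqrt{\rho_j}}{\sqrt{\rho_j}}+G_j(\rho)=0. \tag{5}
$$

We substitute

$$
\rho_j=a_j^2(y;n)(1+2\varepsilon^2r_j),\qquad S_j=s_j+\varepsilon^2\chi_j,\qquad \int a_j^2r_j\,dy=\int a_j^2\chi_j\,dy=0, \tag{6}
$$

where $n$ and $s$ depend only on $(x,t)$. Thus $n_j$ is the longitudinal density. Put $u_j=\nabla s_j/m_j$ and $D_j=\partial_t+u_j\cdot\nabla$. In this subsection the expansion is formal. It is justified in Section 3.1.

Equation (4) and its integral over $y$ give

$$
2a_jL_j^-(a_j\chi_j)=-\frac{\nabla_y\cdot(a_j^2\nabla_y\chi_j)}{m_j}=\partial_ta_j^2+\nabla\cdot(a_j^2u_j)+O(\varepsilon^2), \tag{7}
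$$

$$
\partial_tn_j+\nabla\cdot(n_ju_j)=-\frac{\varepsilon^2}{m_j}\nabla\cdot\int a_j^2\nabla\chi_j\,dy+O(\varepsilon^4). \tag{8}
$$

Let $\hat a_j=a_j/\sqrt{n_j}$. By (8), the right-hand side of (7) equals $n_jD_j\hat a_j^2+O(\varepsilon^2)$. To leading order, therefore,

$$
\chi_j=m_j\sum_\alpha\eta_{j\alpha}D_jn_\alpha,\qquad -\nabla_y\cdot(a_j^2\nabla_y\eta_{j\alpha})=n_j\partial_\alpha\hat a_j^2,\qquad \int a_j^2\eta_{j\alpha}\,dy=0. \tag{9}
$$

Next define $B_j(x,t)$ by

$$
\partial_ts_j+\tfrac12m_j|u_j|^2+V_j+\mu_j(n)=\varepsilon^2B_j. \tag{10}
$$

Equation (5) becomes

$$
B_j+\frac{[L^+(ar)]_j}{a_j}+f_j=O(\varepsilon^2),\qquad f_j=D_j\chi_j+\frac{|\nabla_y\chi_j|^2}{2m_j}-\frac{\Delta a_j}{2m_ja_j}. \tag{11}
$$

Multiply by $\partial_\alpha a_j^2$, integrate over $y$, and sum over $j$. The term with $r$ vanishes by (3) and (6), so

$$
B_\alpha=-\sum_j\int f_j\,\partial_\alpha a_j^2\,dy+O(\varepsilon^2). \tag{12}
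$$

Conversely, with this choice of $B$ the solution $r$ of (11) satisfies the constraint in (6), because $e''$ is invertible.

Equations (8)–(10) and (12) form a closed system for $n$ and $s$. Up to $O(\varepsilon^4)$, it is the Euler–Lagrange system of

$$
\boxed{\begin{aligned}
\mathcal L={}&-\sum_jn_j\Big(\partial_ts_j+\frac{|\nabla s_j|^2}{2m_j}+V_j\Big)-e(n)\\
&+\frac{\varepsilon^2}{2}\sum_{\alpha,\beta}\Big[\sum_jM^j_{\alpha\beta}\,D_jn_\alpha\,D_jn_\beta-K_{\alpha\beta}\,\nabla n_\alpha\cdot\nabla n_\beta\Big],
\end{aligned}} \tag{13}
$$

with the inertia and gradient matrices

$$
M^j_{\alpha\beta}=m_j\int a_j^2\,\nabla_y\eta_{j\alpha}\cdot\nabla_y\eta_{j\beta}\,dy,\qquad
K_{\alpha\beta}=\sum_j\frac{(\partial_\alpha a_j,\partial_\beta a_j)}{m_j}. \tag{14}
$$

To check this, replace the second line of (13) by

$$
-\varepsilon^2\sum_j\int\Big[a_j^2\Big(D_j\chi_j+\frac{|\nabla_y\chi_j|^2}{2m_j}\Big)+\frac{|\nabla a_j|^2}{2m_j}\Big]dy,
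$$

with $\chi_j$ an independent field subject to (6). Variation of $\chi_j$ gives (9), and inserting (9) recovers (13) after an integration by parts. Variation of $s_j$ gives (8). The multiplier of the constraint is $-\varepsilon^2[\partial_tn_j+\nabla\cdot(n_ju_j)]/n_j$, which is $O(\varepsilon^4)$. Variation of $n_\alpha$ therefore gives (10) with (12).

In both geometries, (9) can be integrated once. In the cigar, a stable state is axially symmetric, because its angular derivative lies in the kernel of $L^+$. Let $\Gamma_j(\varrho;n)$ be the fraction of species $j$ in the region $|y|<\varrho$ for the cigar, or $y<\varrho$ for the disc. Then

$$
M^j_{\alpha\beta}=m_jn_j\int\frac{\partial_\alpha\Gamma_j\,\partial_\beta\Gamma_j}{\partial_\varrho\Gamma_j}\,d\varrho. \tag{15}
$$

All coefficients in (13) thus follow by quadrature from the ordinary differential equations (2). They do not depend on $V_j$ or on the flow.

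### 2.3. The critical velocity and the higher orders

Consider a uniform mixture whose species move with velocities $v_1$ and $v_2$. The energy of a perturbation with wave vector $k$ is the quadratic form

$$
\mathcal Q_v=(p,L^+p)+(q,L^-q)+\sum_j\Big[\frac{k^2}{2m_j}\big((p_j,p_j)+(q_j,q_j)\big)+2(v_j\cdot k)(p_j,q_j)\Big].
$$

Call $v=(v_1,v_2)$ *admissible* if, for some $\delta>0$,

$$
\mathcal Q_v\ge\delta\,\mathcal Q_0\qquad\text{for all }k,p,q. \tag{16}
$$

The *Landau velocity* $v_c(n)$ is the supremum of $|v_1-v_2|$ over admissible pairs. Below it, there is a frame in which all excitations have positive energy. By the Cauchy–Schwarz inequality, $v$ is admissible if $2m_j|v_j|^2<\gamma_+$ for both $j$. Hence

$$
v_c\ge\sqrt{\gamma_+/2}\,\big(m_1^{-1/2}+m_2^{-1/2}\big)>0. \tag{17}
$$

Admissibility is an open condition in $(n,v)$. To see this, take $n$ near $n_*$ and define

$$
(Jq)_j=q_j+[a_j(n)-a_j(n_*)]\,\frac{(a_j(n_*),q_j)}{n_{*j}}.
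$$

This map is close to the identity and carries the kernel of $L^-(n_*)$ to that of $L^-(n)$. Because of the gap,

$$
(Jq,L^-(n)Jq)=(1+o(1))\,(q,L^-(n_*)q)\qquad(n\to n_*). \tag{18}
$$

The remaining terms of $\mathcal Q_v$ change by $o(1)\mathcal Q_0$, uniformly in $k$, since $\mathcal Q_0\ge c[(p,p)+k^2(q,q)]$.

We now state the hypothesis on the flow. Here $H^\infty$ is the intersection of all Sobolev spaces on $\mathbb R^d$.

> **(H)** The pair $(n^{(0)},s^{(0)})$ solves (8) and (10) with $\varepsilon=0$ on $[0,T]$. The functions $V$, $n^{(0)}-n_\infty$ and $u^{(0)}-u_\infty$ belong to $C^\infty([0,T];H^\infty)$ for some constants $n_\infty,u_\infty$. The values of $(n^{(0)},u^{(0)})$ stay in a compact set on which $n$ belongs to a given stable branch and $|u_1-u_2|<v_c(n)$.

Neither the amplitude of the flow nor $T$ is assumed small.

The admissible pairs form a convex, rotation-invariant set that contains zero. Every relative velocity below $v_c$ is therefore realized by an admissible pair. By openness and a partition of unity, there is a smooth field $U(x,t)$, bounded with all its derivatives, such that

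$$
v_j=u_j^{(0)}-U
$$

satisfies (16) with a single $\delta$ for all $(x,t)$.

Expand $n,s,r,\chi,B$ in powers of $\varepsilon^2$, with coefficients $n^{(l)},s^{(l)}$, and so on. Suppose that $n,s$ are known through index $l$, and $r,\chi$ through index $l-1$. The next coefficients are found in three steps.

1. The $\varepsilon^{2l}$ term of (7) determines $\chi^{(l)}$. Its solvability condition is the $\varepsilon^{2l}$ term of (8).
2. The $\varepsilon^{2l}$ terms of (11) and (6) determine $r^{(l)}$ and $B^{(l)}$, as in (12).
3. The $\varepsilon^{2l+2}$ terms of (8) and (10) give a linear system for $(\nu,\sigma)=(n^{(l+1)},s^{(l+1)})$.

That system is

$$
\partial_t\nu_j+\nabla\cdot\Big(\nu_ju_j+\frac{n_j}{m_j}\nabla\sigma_j\Big)=\text{known},\qquad
D_j\sigma_j+\sum_\alpha e_{j\alpha}\nu_\alpha=\text{known}. \tag{19}
$$

Its coefficients are evaluated on the leading flow, and we take zero initial data.

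To solve (19), consider the energy

$$
\mathcal E=\int\Big[\frac12\nu\cdot e''\nu+\sum_j\Big(\frac{n_j|\nabla\sigma_j|^2}{2m_j}+\nu_j\,v_j\cdot\nabla\sigma_j\Big)\Big]dx .
$$

In (16), replace $k$ by $\tau k$, take $p=\tau\sum_\alpha\nu_\alpha\partial_\alpha a$ and $q_j=\sigma_ja_j$, divide by $\tau^2$, and let $\tau\to0$. By (3), the limit says that the symbol of $\mathcal E$ is uniformly positive. Gårding's inequality then shows that $\mathcal E+C\|\sigma\|_{L^2}^2$ is equivalent to $\|\nu\|^2_{L^2}+\|\sigma\|^2_{H^1}$.

The homogeneous system (19) can be written as

$$
\partial_t\nu+\nabla\cdot(U\nu)=\frac{\delta\mathcal E}{\delta\sigma},\qquad \partial_t\sigma+U\cdot\nabla\sigma=-\frac{\delta\mathcal E}{\delta\nu}.
$$

The variational derivatives cancel in $d\mathcal E/dt$. After integration by parts, only derivatives of the coefficients and of $U$ remain, which gives a Gronwall estimate. Differentiated solutions obey the same system with lower-order sources. Thus (19) is well posed in $H^k\times H^{k+1}$ for every $k$, on the whole interval $[0,T]$. By the standard iteration for hyperbolic systems, this estimate also gives (H) on some time interval for any smooth initial data that meet its conditions.

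By the Lemma and induction, each $r^{(l)}$ and $\chi^{(l)}$ is a finite sum of tempered functions of $(y,n^{(0)})$, multiplied by elements of $C^\infty([0,T];H^\infty)$.

Define the approximate solution $\Psi^N$ by (6), with all series truncated after index $N$. To keep the density positive, multiply $r$ by a smooth cutoff that equals 1 for $|y|\le|\ln\varepsilon|$ and 0 for $|y|\ge2|\ln\varepsilon|$. Let $X$ be the energy space, with

$$
\|w\|_X^2=\int\|w\|_\Sigma^2\,dx+\|\nabla w\|^2,
$$

where $\|\cdot\|$ is the norm of $L^2(\mathbb R^3)$. The Taylor remainders in (4) and (5) contribute to the residual in (1) terms bounded by $\varepsilon^{2N+2}$ times a Gaussian in $y$ times an $L^2$ function of $x$, and so do their derivatives. The cutoff contributes $O(e^{-c\ln^2\varepsilon})$. Hence the residual of $\Psi^N$ in (1) is $e^{is_j^{(0)}/\varepsilon}R_j^N$, with

$$
\|R^N\|_X\le C\varepsilon^{2N+2}. \tag{20}
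$$

## 3. Analytical results

### 3.1. Accuracy of the reduction for the spatiotemporal dynamics

A small residual does not by itself give a small error, since a direct estimate of (1) allows growth like $e^{Ct/\varepsilon}$. We now exclude such growth.

In this subsection, $n,s,u,a,\mu$ and $L^\pm$ refer to the leading flow. For $w=p+iq$, write $q_j=\theta_ja_j+z_j$ with $\theta_j=(a_j,q_j)/n_j$, and define

$$
\mathcal N(w)^2=\int\big(\|p\|_\Sigma^2+\|z\|_\Sigma^2\big)dx+\varepsilon^2\big(\|w\|^2+\|\nabla w\|^2\big).
$$

Then $c\varepsilon\|w\|_X\le\mathcal N(w)\le C\|w\|_X$. The phases $\theta_j$ are controlled only with the weight $\varepsilon$.

**Theorem.** Let $d=1$ or $2$, assume (H), and fix $N\ge1$ and $C_0$. There are constants $C$ and $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and

$$
\mathcal N\big(e^{-is/\varepsilon}(\psi-\Psi^N)\big)\le C_0\,\varepsilon^{2N+2} \tag{21}
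$$

at $t=0$, then the solution of (1) exists on $[0,T]$ and satisfies (21) there with $C$ in place of $C_0$. Moreover, for $0\le t\le T$,

$$
\big\||\psi_j|^2-|\Psi_j^N|^2\big\|_{L^2(\mathbb R^3)}
+\Big\|\int|\psi_j|^2dy-\sum_{l=0}^N\varepsilon^{2l}n_j^{(l)}\Big\|_{L^2(\mathbb R^d)}\le C\varepsilon^{2N+2}. \tag{22}
$$

For $N=1$, the pair $(n^{(0)}+\varepsilon^2n^{(1)},\,s^{(0)}+\varepsilon^2s^{(1)})$ is the solution of the model (13) to first order in $\varepsilon^2$. Its error is $O(\varepsilon^4)$.

The condition on the initial data is met in a standard protocol. Suppose the mixture starts in a uniform stable state, at rest or in subcritical counterflow, and the potentials $V_j$ are later switched on smoothly. All corrections then vanish near $t=0$, so $\psi(0)=\Psi^N(0)$ for every $N$.

#### 3.1.1. The equation for the error

Put $\Phi=e^{-is/\varepsilon}\Psi^{N+1}$ and $w=e^{-is/\varepsilon}\psi-\Phi$. In the space $X$,

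$$
e^{-is/\varepsilon}(\Psi^{N+1}-\Psi^N)=i\varepsilon^{2N+1}s^{(N+1)}a+O(\varepsilon^{2N+2}).
$$

This difference has $\mathcal N=O(\varepsilon^{2N+2})$, so it suffices to estimate $\mathcal N=\mathcal N(w)$.

Let $\langle\cdot,\cdot\rangle$ be the real part of the $L^2(\mathbb R^3)$ product. For a vector field $v$, the operator $T_v=v\cdot\nabla+\frac12(\nabla\cdot v)$ is skew-symmetric. Put $\mathcal D=\partial_t+T_U$, and let a dot denote $\partial_t+U\cdot\nabla$. Write $F_j(\psi)=G_j\psi_j$, with real-linear derivative $F'$. By (10) at $\varepsilon=0$,

$$
i\varepsilon\mathcal Dw=Aw+Z-R,\qquad A=-\frac{\varepsilon^2\Delta}{2m_j}-i\varepsilon T_{v_j}+h_j-\mu_j+F'(\Phi), \tag{23}
$$

where $R=R^{N+1}$ and $Z=F(\Phi+w)-F(\Phi)-F'(\Phi)w$. The operator $A$ is symmetric.

We have $\Phi_j=|\Phi_j|e^{i\varepsilon\varphi_j}$, where $\varphi_j$ and $\varepsilon^{-2}\ln(|\Phi_j|/a_j)$ are polynomially bounded in $y$, uniformly in $\varepsilon$, together with their derivatives. Gauge covariance gives $F'(\Phi)=e^{i\varepsilon\varphi}F'(|\Phi|)e^{-i\varepsilon\varphi}$. Since $F'(|\Phi|)$ has Gaussian decay,

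$$
[h-\mu+F'(\Phi)]w=L^+p+iL^-q+\varepsilon L_1w+\varepsilon^2L_2w. \tag{24}
$$

Here $L_1$ and $L_2$ are multiplication operators, uniformly bounded together with their $(x,t)$-derivatives. The operator $L_1=[i\varphi,F'(a)]$ exchanges real and imaginary parts, because $F'(a)$ preserves them. The quadratic forms of $\varepsilon L_1$ and $\varepsilon\dot L_1$ are therefore $O(\varepsilon\|p\|\|q\|)$.

For fixed $\varepsilon$, the difference $\psi-\Psi^{N+1}$ obeys a 3D Schrödinger system with a quadratic potential and a $C^2$ nonlinearity of at most cubic growth. The standard local theory [17] gives a unique solution in $X$. It depends continuously on the data, persists while its $X$ norm is bounded, and stays in the operator domain if it starts there. We may therefore carry out the following computations for regular data and pass to the limit.

#### 3.1.2. Positivity of the energy

By (24),

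$$
\langle Aw,w\rangle=\langle p,L^+p\rangle+\langle q,L^-q\rangle+\sum_j\Big[\frac{\varepsilon^2\|\nabla w_j\|^2}{2m_j}+2\varepsilon\langle p_j,v_j\cdot\nabla q_j\rangle\Big]+O(\varepsilon\|w\|\mathcal N).
$$

Take a partition of unity $\sum_i\zeta_i(x)^2=1$ whose supports have bounded overlap and a small diameter independent of $\varepsilon$. Replacing $w$ by $\zeta_iw$ and summing over $i$ changes the explicit terms, and $\mathcal N^2$, by $O(\varepsilon^2\|w\|^2)$.

On each support, freeze $(n,v)$ at one point and write $q=J\tilde q$. By (18), the explicit terms differ from the frozen form, evaluated at $(p,\tilde q)$, by $o(1)\mathcal N^2+O(\varepsilon\|w\|\mathcal N)$. The factor $o(1)$ tends to zero with the diameter. The second error comes from derivatives falling on $J$.

After a Fourier transform in $x$, the frozen form is an integral of the forms $\mathcal Q_v$. By (16) and the spectral gaps, it is at least $c\mathcal N^2-C\varepsilon^2\|w\|^2$. Choosing the diameter small enough and summing gives

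$$
c\mathcal N^2-C\varepsilon^2\|w\|^2\le\langle Aw,w\rangle\le C\mathcal N^2. \tag{25}
$$

#### 3.1.3. The moving zero modes

First omit $Z$ and $R$ from (23). Its imaginary and real parts are

$$
\begin{aligned}
\varepsilon\mathcal Dp&=L^-q-\frac{\varepsilon^2\Delta q}{2m}-\varepsilon T_vp+O(\varepsilon|p|+\varepsilon^2|w|),\\
\varepsilon\mathcal Dq&=-L^+p+\frac{\varepsilon^2\Delta p}{2m}-\varepsilon T_vq+O(\varepsilon|w|).
\end{aligned} \tag{26}
$$

Since $\langle Aw,\mathcal Dw\rangle=0$, we have $\frac{d}{dt}\langle Aw,w\rangle=\langle[\mathcal D,A]w,w\rangle$. All but one of the terms in this commutator are $O(\mathcal N^2)$:

- The operator $\varepsilon^2[\mathcal D,\Delta]$ is of second order, and its form is bounded by $C\varepsilon^2(\|w\|^2+\|\nabla w\|^2)$.
- We have $[\mathcal D,T_v]=T_{\tilde v}$ with $\tilde v=\dot v-v\cdot\nabla U$, which contributes $2\varepsilon\langle p,T_{\tilde v}q\rangle$.
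- The operators $\dot L^\pm$ are bounded, so $\langle p,\dot L^+p\rangle=O(\|p\|^2)$.
- The terms $\varepsilon\dot L_1$ and $\varepsilon^2\dot L_2$ contribute $O(\varepsilon\|p\|\|q\|+\varepsilon^2\|w\|^2)$.

The remaining term is $\langle q,\dot L^-q\rangle$. Differentiating $L_j^-a_j=0$ gives $\dot L_j^-a_j=-L_j^-\dot a_j$, and hence $(a_j,\dot L_j^-a_j)=0$. Define the finite-rank transverse operator $(Yq)_j=2\theta_j\dot a_j$. Then

$$
\frac d{dt}\langle Aw,w\rangle=-\langle L^-q,Yq\rangle+O(\mathcal N^2). \tag{27}
$$

The first term on the right can be as large as $\mathcal N^2/\varepsilon$. We cancel it with the correction $\varepsilon\langle p,Yq\rangle$, whose derivative is

$$
\langle\varepsilon\mathcal Dp,Yq\rangle+\langle p,Y\varepsilon\mathcal Dq\rangle+\varepsilon\langle p,\dot Yq\rangle .
$$

Insert (26). By the Lemma, $Y$, its $(x,t)$-derivatives and $YL^+$ are bounded. Integrate by parts once in the terms with $\Delta$ and in $\varepsilon\langle T_vp,Yq\rangle$. Every term except $\langle L^-q,Yq\rangle$ is then bounded by a product of two of the quantities $\|p\|$, $\varepsilon\|w\|$ and $\varepsilon\|\nabla w\|$. Therefore

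$$
\frac d{dt}\,\varepsilon\langle p,Yq\rangle=\langle L^-q,Yq\rangle+O(\mathcal N^2). \tag{28}
$$

Equation (26) also gives

$$
\frac d{dt}\,\varepsilon^2\|w\|^2=2\varepsilon\langle(L^--L^+)p,q\rangle+O(\varepsilon^2\|w\|^2)=O(\mathcal N^2). \tag{29}
$$

Set

$$
E_0=\langle Aw,w\rangle+\varepsilon\langle p,Yq\rangle+\Lambda\varepsilon^2\|w\|^2 .
$$

For a large fixed $\Lambda$, Eq. (25) shows that $E_0$ is equivalent to $\mathcal N^2$. By (27)–(29), $dE_0/dt=O(\mathcal N^2)$ along the linear flow, uniformly in $\varepsilon$.

#### 3.1.4. The nonlinear terms

Let $\mathcal R(\Phi,w)$ be the remainder of the Taylor expansion of $G(|\Phi+w|^2)$ after the terms quadratic in $w$. Its gradient in $w$ is $2Z$. The function $G(|\psi|^2)$ is $C^3$ in $\psi$, with third derivatives $O(1+|\psi|)$. Hence

$$
|\mathcal R|+|w||Z|\le C(|w|^3+|w|^4).
$$

We also need to bound $\partial_\Phi\mathcal R\cdot\dot\Phi$. The quartic part contributes $O(|w|^3)$. For the Fermi pressure, $\partial_\Phi\mathcal R$ is bounded by $C|w_2|^3|\Phi_2|^{-2/3}$. This follows from Taylor's formula if $|w_2|\le|\Phi_2|/2$, and from the termwise bound $C|w_2|^{7/3}$ otherwise. By the Lemma, $|\dot\Phi_2||\Phi_2|^{-2/3}$ is at most a polynomial times $|\Phi_2|^{1/3}$, so it is bounded. Thus $|\partial_\Phi\mathcal R\cdot\dot\Phi|\le C|w|^3$.

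Put $E=E_0+\iint\mathcal R\,dx\,dy$, and work on a time interval where $\mathcal N\le c_0\varepsilon^3$. There $\|w\|_X\le1$, and Sobolev's inequality gives

$$
\iint|\mathcal R|\le C\|w\|_X^3\le C\varepsilon^{-3}\mathcal N^3,\qquad \|Z\|\le C\|w\|_X^2 .
$$

For small $c_0$, the energy $E$ is therefore equivalent to $\mathcal N^2$.

Along the full equation (23),

$$
\begin{aligned}
\frac d{dt}\Big[\langle Aw,w\rangle+\iint\mathcal R\Big]={}&\langle[\mathcal D,A]w,w\rangle+\frac2\varepsilon\langle Aw+Z,iR\rangle\\
&+\iint\big[\partial_\Phi\mathcal R\cdot\dot\Phi+(\nabla\cdot U)(\mathcal R-Z\cdot w)\big].
\end{aligned}
$$

Here we used $\langle Aw+Z,i(Aw+Z)\rangle=0$. In (28) and (29), the terms $Z$ and $R$ add at most $C\|w\|(\|Z\|+\|R\|)$. Using (20) with $N+1$ in place of $N$, we obtain

$$
\frac{dE}{dt}\le C\big(\mathcal N^2+\|w\|_X^3+\varepsilon^{-1}\|w\|_X\|R\|_X\big)\le C\big(E+\varepsilon^{4N+4}\big).
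$$

Gronwall's lemma gives $\mathcal N\le C\varepsilon^{2N+2}$. Since $2N+2>3$, the condition $\mathcal N\le c_0\varepsilon^3$ persists up to time $T$ for small $\varepsilon$, and so does the solution.

Finally,

$$
|\psi_j|^2-|\Phi_j|^2=2a_jp_j+|w_j|^2+O(\varepsilon e^{-c|y|^2}|w|).
$$

By Sobolev's inequality, this function and its integral over $y$ both have $L^2$ norm at most $C(\mathcal N+\varepsilon^{-2}\mathcal N^2)$. The density $|\Phi_j|^2$ differs from $|\Psi_j^N|^2$ by $O(\varepsilon^{2N+2})$. By (6), its integral over $y$ differs from $\sum_{l\le N}\varepsilon^{2l}n_j^{(l)}$ by the same order. This proves (22). ∎

*Remark.* The $O(\varepsilon^4)$ bound also holds for any family of exact solutions of the model (13) that has the same initial $(n,s)$, stays in a compact part of the branch, and differs from $(n^{(0)},s^{(0)})$ by functions bounded in $C^\infty([0,T];H^\infty)$. The difference solves (19) with a source consisting of $O(\varepsilon^2)$ terms and quadratic terms. Under the assumed bounds, the quadratic terms are bounded linearly by the difference in each high Sobolev norm, so the difference is $O(\varepsilon^2)$. After subtracting $\varepsilon^2(n^{(1)},s^{(1)})$, the source is $O(\varepsilon^4)$.

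### 3.2. Comparison with the Gaussian and adiabatic reductions

A pair of nonlinear Schrödinger equations with a local energy density $\tilde e(n)$ corresponds to (13) with

$$
e\to\tilde e,\qquad M^j\to0,\qquad K\to K^0=\mathrm{diag}\Big(\frac1{4m_jn_j}\Big).
$$

In Ref. [4], $\tilde e=e_G$ is the energy of the optimal pair of Gaussians. The most accurate adiabatic choice is $\tilde e=e$.

#### 3.2.1. The equation of state

A pair of Gaussians never solves (2). If it did, each $G_j(a^2)$ would be a polynomial in $y$ that tends to zero at infinity, so it would vanish. The condition $G_1=0$ forces $a_1\propto a_2$. But then $G_2=\mathrm{const}\cdot a_2^2+\kappa a_2^{4/3}$ cannot vanish identically.

Hence $e_G>e$ for every transverse ground state. At low density $e_G-e=o(|n|)$, so the difference is not merely a shift of the chemical potentials. The Gaussian Lagrangian is thus inexact at order $\varepsilon^0$. Lengthening the cloud at fixed longitudinal densities does not remove this error.

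#### 3.2.2. Dynamics near the ground state

Linearize (13) about a uniform state at rest, with perturbations proportional to $e^{i(k\cdot x-\omega t)/\varepsilon}$. With $M=M^1+M^2$,

$$
\det\big[e''+k^2K-\omega^2\big(k^{-2}\mathrm{diag}(m_j/n_j)+M\big)\big]=0 .
$$

Let $c_s$ be a simple sound velocity. Its mode $\nu$ satisfies $e''\nu=c_s^2\,\mathrm{diag}(m_j/n_j)\,\nu$, and we normalize it by $\sum_jm_j\nu_j^2/n_j=1$. Then

$$
\omega^2=c_s^2k^2+k^4\,\nu\cdot(K-c_s^2M)\nu+O(k^6). \tag{30}
$$

The adiabatic equations give $\nu\cdot K^0\nu$ for the coefficient of $k^4$. To compare the two, put $b_j=\sum_\alpha\nu_\alpha\partial_\alpha\hat a_j$. Equation (14) gives

$$
\nu\cdot(K-K^0)\nu=\sum_j\frac{n_j}{m_j}(b_j,b_j).
$$

The gap of $L_j^-$ implies $\int a_j^2|\nabla_y\eta|^2dy\ge2m_j\gamma_j\int a_j^2\eta^2dy$ whenever $\int a_j^2\eta\,dy=0$. Together with (9) and the Cauchy–Schwarz inequality, this gives $\nu\cdot M^j\nu\le2n_j(b_j,b_j)/\gamma_j$. Therefore

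$$
\nu\cdot(K-c_s^2M-K^0)\nu\ \ge\ \sum_j\frac{n_j}{m_j}\Big(1-\frac{2m_jc_s^2}{\gamma_j}\Big)(b_j,b_j). \tag{31}
$$

The functions $b_1$ and $b_2$ cannot both vanish. If they did, (2) would make the variation of $G_j$ equal to the constant $(e''\nu)_j$. That variation decays at infinity, so $e''\nu=0$, which is impossible.

At low densities, $c_s\to0$ and $\gamma_j\to\omega_j$, so the right-hand side of (31) is strictly positive. Even with the exact equation of state, the adiabatic equations are therefore inexact at order $\varepsilon^2$.

As a check in the opposite limit, apply (15) formally to a single Thomas–Fermi condensate in a cigar of radius $R_\perp\propto n^{1/4}$. The profile is self-similar and its mean square radius is $R_\perp^2/3$, so $M=mR_\perp^2/48n$. The matrix $K$ is negligible in this limit. Equation (30) becomes $\omega^2=c_s^2k^2(1-k^2R_\perp^2/48)$, which is Zaremba's result [10].

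### 3.3. Correlations and synchronization

Reference [4] measures the spatial correlation of the longitudinal densities by

$$
C_s=\frac{\langle\bar n_1\bar n_2\rangle}{\sqrt{\langle\bar n_1^2\rangle\langle\bar n_2^2\rangle}},\qquad \bar n_j=n_j-\langle n_j\rangle,
$$

where the brackets now denote a spatial average. The synchronization coefficient $C_{s-t}$ is the same expression with a space-time average.

Take these averages over a bounded window on which neither leading-order density is constant. Both coefficients are Lipschitz functions of the densities in $L^2$ near such a pair. By (22), their values computed from $\sum_{l\le N}\varepsilon^{2l}n^{(l)}$ differ from the 3D values by $O(\varepsilon^{2N+2})$. For the model (13), the error is $O(\varepsilon^4)$.

## 4. Conclusions

The Lagrangian (13) describes cigar- and disc-shaped Bose–Fermi mixtures in all three fermionic regimes. Its coefficients follow from the stationary transverse problem, with no assumption about the shape of the profile. It reproduces the time-dependent 3D densities and their correlations with error $O(\varepsilon^4)$. Each further solution of the linear system (19) gains two more powers of $\varepsilon$. The result covers flows of finite amplitude, counterflow up to the Landau velocity, and stable cross-sections at any interspecies repulsion.

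The theorem has limits. It needs prepared initial data and longitudinal densities bounded away from zero. It therefore covers a trap of finite depth with a dilute background, but not the edges of a fully trapped cloud or a sudden quench. It does not extend past the formation of shocks or of dark solitons of healing-length width, and its constants depend on the margins in (H). Finally, it compares the reduced equations with the mean-field model (1), and does not address the accuracy of that model for real fermions.
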